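\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\ob}{\overline{b}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\title{Tail index estimation and the exact price of adaptivity}
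\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, with its exact constant, the accuracy with which a positive extreme value index can be estimated when the second-order parameter is unknown. The estimator is the crossing point of two confidence curves built from averages of Hill estimators. Under regular variation alone, it satisfies a non-asymptotic oracle inequality over mixtures of Hill estimators, with leading constant arbitrarily close to one. Matching lower bounds identify the constant in front of the rate obtained by Carpentier and Kim and by Boucheron and Thomas. This is done for von Mises classes and, with other weights, for second-order Pareto classes, at every confidence level $1-\ee^{-o(n)}$. On von Mises classes, the constant is attained by a Hill estimator with a data-driven index. For $L_p$ risks, the iterated logarithm has to be replaced by a logarithm, and the exact constant is computed as well.
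\end{abstract}

\section{Introduction}

Extrapolation beyond the range of a heavy-tailed sample $X_1,\dots,X_n$ is governed by a single number. The sampling distribution $F$ has \emph{extreme value index} $\gamma>0$, in short $F\in\mathsf{MDA}(\gamma)$, if its tail $\overline F=1-F$ is regularly varying with index $-1/\gamma$. The standard estimators of $\gamma$ are due to \citet{hill1975}. In terms of the order statistics $X_{(1)}\ge\dots\ge X_{(n)}$, they read
\[
\hg(k)=\frac1k\sum_{i=1}^k i\ln\frac{X_{(i)}}{X_{(i+1)}},\qquad 1\le k<n .
\]
The best $k$ depends on how fast the tail approaches a Pareto tail. This speed is measured by a second-order parameter $\rho=-\beta<0$, which is unknown.

Among the many data-driven choices of $k$, those of \citet{HW85} and \citet{DK98} rely on a second-order expansion of the tail, and that of \citet{GS08} on likelihood ratio tests. When the departure from the Pareto model is only bounded, \citet{CK15} showed that the adaptive rate of convergence in probability is $(\ln\ln n/n)^{\beta/(1+2\beta)}$. Under a von Mises condition, \citet{BT15} proved an oracle inequality showing that a Hill estimator selected by Lepski's method reaches this rate. \citet{LST25} obtained an oracle inequality without the von Mises condition, with a loss of a power of $\ln\ln n$ in the resulting rate. At best, these results locate the attainable accuracy up to a constant factor.

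We remove this factor. Suppose that the von Mises function satisfies $|\eta(t)|\le\gamma Ct^{-\beta}$, with $\gamma$, $\beta$ and $C$ unknown. At any fixed confidence level, the smallest relative error that can be guaranteed turns out to be equivalent to
\begin{equation}\label{eq:headline}
C^{1/(1+2\beta)}\left(\frac{(1+\beta)(1+2\beta)}{\beta^2}\,\frac{\ln\ln n}{n}\right)^{\beta/(1+2\beta)} .
\end{equation}
One adaptive Hill estimator achieves this for all $\gamma,\beta,C$, and no estimator does better outside a set of values of $\beta$ of vanishing Lebesgue measure.

Three ingredients make the exact constant accessible. The non-Pareto part of a Hill estimator is controlled by its own bias, so no smoothness of $F$ is needed. Intersecting confidence intervals, when done in the right way, balances bias and deviations without losing any factor. Finally, the convex hull of the Hill estimators can be replaced by $(\ln n)^{1+o(1)}$ of its elements, for which a union bound is sharp enough.

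Section~\ref{sec:background} collects the tools. The oracle inequality is Theorem~\ref{thm:oracle}. Theorem~\ref{thm:exact} gives the exact constants in three models and for the whole range of confidence levels, and Theorem~\ref{thm:moments} deals with risks in expectation. Upper bounds are proved in Section~\ref{sec:proofs} and lower bounds in Appendix~\ref{app:lower}.

\section{Background, notations and tools}\label{sec:background}

\subsection{Hill estimators as weighted sums of spacings}

Throughout, $F\in\mathsf{MDA}(\gamma)$ with $\gamma>0$, and $F(0)=0$ (otherwise replace $X_i$ by $X_i\vee1$). Atoms are allowed. Let $U(t)=F^\leftarrow(1-1/t)$ for $t>1$. We may assume that $X_{(i)}=U(\ee^{Y_{(i)}})$, where $Y_{(1)}\ge\dots\ge Y_{(n)}$ is an ordered standard exponential sample. By R\'enyi's representation, the variables $E_i=i(Y_{(i)}-Y_{(i+1)})$, $i<n$, are independent and standard exponential. Set
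\[
\varphi(y)=\frac{\ln U(\ee^y)}{\gamma}-y,\qquad
b(\ee^y)=\int_0^\infty\big(\varphi(y+v)-\varphi(y)\big)\ee^{-v}\dd v,\qquad
\ob(t)=\sup_{s\ge t}|b(s)| .
\]
Then $b(t)$ is the relative bias of $\hg(k)$ given $\ee^{Y_{(k+1)}}=t$. By Potter's bounds, $\ob$ is finite on $(1,\infty)$ and vanishes at infinity. The function $\varphi(y)+b(\ee^y)=\ee^y\int_y^\infty\varphi(z)\ee^{-z}\dd z$ is locally absolutely continuous, with derivative $b(\ee^y)$ almost everywhere. This gives an identity that is classical in regular variation theory \citep[Appendix B]{dHF06}:
\begin{equation}\label{eq:identity}
\varphi(y+v)-\varphi(y)=b(\ee^y)-b(\ee^{y+v})+\int_y^{y+v}b(\ee^z)\,\dd z,\qquad y>0,\ v\ge0 .
\end{equation}

A \emph{weight vector} $w=(w_i)_{i<n}$ has non-negative entries that sum to one. It defines the estimator $\hg[w]=\sum_i iw_i\ln(X_{(i)}/X_{(i+1)})$, of the kind introduced by \citet{CDM85}. We have $\hg[w]/\gamma-1=S(w)+R(w)$, where
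\[
S(w)=\sum_i w_i(E_i-1),\qquad R(w)=\sum_i iw_i\big(\varphi(Y_{(i)})-\varphi(Y_{(i+1)})\big).
\]
Uniform weights on $\{1,\dots,k\}$ give $\hg(k)$, and we then write $S_k$ and $R_k$.

\subsection{Frameworks}

\begin{dfn}
Let $\beta,C>0$. Each of the following classes consists of the distributions $F\in\bigcup_{\gamma>0}\mathsf{MDA}(\gamma)$ that satisfy the stated condition for all $t>1$. The constant $c$ may depend on $F$.
\begin{enumerate}[i)]
\item The \emph{von Mises class} $\cV(\beta,C)$: $U(t)=ct^\gamma\exp\int_1^t\eta(s)\,\dd s/s$ with $|\eta(t)|\le\gamma Ct^{-\beta}$.
\item The \emph{bias class} $\cB(\beta,C)$: $|b(t)|\le Ct^{-\beta}/(1+\beta)$.
\item The \emph{second-order Pareto class} $\cH(\beta,C)$: $|\varphi(\ln t)-c|\le Ct^{-\beta}/\beta$.
\end{enumerate}
\end{dfn}

Direct integration and \eqref{eq:identity} show that $\cV(\beta,C)\subset\cB(\beta,C)\subset\cH(\beta,C)$. The first class is that of \citet{BT15}. The third is the quantile form of the condition of \citet{HW84} and \citet{CK15},
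\begin{equation}\label{eq:HW}
|\overline F(z)-Az^{-1/\gamma}|\le A'z^{-(1+\beta)/\gamma}.
\end{equation}

Each class comes with a kernel on $[0,\infty)$. For the first two, it is
\[
K^{\cV}_\beta(s)=K^{\cB}_\beta(s)=(1-s^\beta)_+,\qquad \|K_\beta^{\cB}\|_2^2=\frac{2\beta^2}{(1+\beta)(1+2\beta)} .
\]
This kernel appears in \citet{CDM85}, and in sharp adaptive estimation of a function at a point \citep{LS97}. The kernel of the third class is described by the next lemma, which is proved in Appendix~\ref{app:kernel}.

\begin{lem}\label{lem:kernel}
For each $\beta>0$, there is a unique triple $(\lambda,u,v)$ such that $0<u<v<1$, $v^\beta>1/(1+\beta)$ and
\[
u(1+u^\beta)=v(1-v^\beta)=\lambda,\qquad \beta\ln(v/u)=(1+\beta)(u^\beta+v^\beta).
\]
It depends continuously on $\beta$. Let $K=K^{\cH}_\beta$ be equal to $1+s^\beta$ on $[0,u]$, to $\lambda/s$ on $[u,v]$, and to $(1-s^\beta)_+$ on $[v,\infty)$. Then, for all $s>0$,
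\begin{equation}\label{eq:dual}
\left|\int_0^s\frac{K(z)-1}{z}\,\dd z\right|\le\frac{s^\beta}{\beta},
\qquad\text{and}\qquad
\int_0^1\frac{z^\beta}{\beta}\,\big|(zK(z))'\big|\,\dd z=\|K\|_1-\|K\|_2^2 .
\end{equation}
\end{lem}

For $\cF\in\{\cV,\cB,\cH\}$ and $r>0$, define
\[
\psi_n^{\cF}(\beta,C,r)=C^{1/(1+2\beta)}\left(\frac{r^2}{n\|K_\beta^{\cF}\|_2^2}\right)^{\beta/(1+2\beta)} .
\]
Equivalently, $\psi=\psi_n^{\cF}(\beta,C,r)$ and a sample fraction $h$ solve
\begin{equation}\label{eq:balance}
\psi=Ch^\beta,\qquad nh\psi^2\|K_\beta^{\cF}\|_2^2=r^2 .
\end{equation}

\subsection{Lepski's method and the crossing rule}

We use a version of the method of \citet{Lep90} that derives from the intersection of confidence intervals of \citet{GN97}. Take an ordered list $w^1,\dots,w^M$ of weight vectors and half-widths $0\le d_i\le\overline d<1$, and let
\[
I_i=\left[\frac{\hg[w^i]}{1+d_i},\ \frac{\hg[w^i]}{1-d_i}\right].
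\]
Let $\gamma_j^-$ be the largest left endpoint, and $\gamma_j^+$ the smallest right endpoint, of $I_1,\dots,I_j$. The first sequence is non-decreasing and the second is non-increasing. The \emph{crossing estimator} is
\[
\tg=\max_{j\le M}\ \min(\gamma_j^-,\gamma_j^+).
\]

\begin{lem}\label{lem:cross}
Let $e_i=\hg[w^i]/\gamma-1$ and $j\le M$.
\begin{enumerate}[a)]
\item If $I_1\cap\dots\cap I_j$ is not empty, it contains $\tg$, and $(1-\overline d)|\tg/\gamma-1|\le|e_j|+d_j$.
\item Otherwise, $\gamma_j^+\le\tg\le\gamma_j^-$ and $(1-\overline d)|\tg/\gamma-1|\le\max_{i\le j}(|e_i|-d_i)_+$.
\end{enumerate}
\end{lem}

\subsection{Lower bounds and exact constants}

For known $\beta$, the minimax rate $n^{-\beta/(1+2\beta)}$ is due to \citet{HW84}. \citet{Dre01} sharpened their result by showing that local experiments converge to a white noise model, and the alternatives used in Appendix~\ref{app:lower} are of the type he introduced. For unknown $\beta$, the lower bounds of \citet{CK15} and \citet{BT15} confront about $\ln n$ Pareto change point distributions. We keep their idea of using many values of $\beta$. We replace the change points by least favourable perturbations, and Fano-type lemmas by a change of measure.

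In Gaussian white noise, exact adaptive constants for pointwise moment risks were obtained by \citet{LS97}. \citet{KT01} connected them with optimal recovery, and this connection guides our choice of kernels. The logarithmic loss for moment risks goes back to \citet{Lep90} and \citet{BL96}; see \citet{CL05} for the contrast with error probabilities. In the iterated logarithm regime, \citet{Arm15} conjectured that an exact constant exists in a related testing problem for a regression function. We are not aware of any earlier exact adaptive constant for the classes above.

\subsection{Exponential inequalities}

Two standard inequalities suffice \citep[Sections 2.4 and 2.8]{BLM13}. First, $S(w)$ is sub-gamma on both tails, with variance factor $\|w\|_2^2$ and scale $\|w\|_\infty$. Hence, for $z>0$,
\begin{equation}\label{eq:subgamma}
\PROB\{|S(w)|>d(w,z)\}\le2\ee^{-z},\qquad\text{where } d(w,z)=\|w\|_2\sqrt{2z}+\|w\|_\infty z .
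\end{equation}
The second is Bernstein's inequality. If $Z_1,\dots,Z_k$ are independent and centred, with $\EXP|Z_i|^q\le q!\,vc^{q-2}/2$ for all integers $q\ge2$, then the absolute value of their average exceeds $\sqrt{2vz/k}+cz/k$ with probability at most $2\ee^{-z}$.

\section{Main results}

\subsection{Concentration without the von Mises condition}

The term $R_k$ hardly exceeds the envelope of the bias, however irregular $F$ may be.

\begin{prp}\label{prp:conc}
Let $m\ge2$, $x>0$ and $m^2x\le k<\ee^{-2/m}n$. With probability at least $1-3\ee^{-x}$,
\begin{equation}\label{eq:conc}
\ee^{-Y_{(k+1)}}\le \ee^{2/m}k/n\qquad\text{and}\qquad|R_k|\le\ee^{4/m}\,\ob\big(\ee^{-2/m}n/k\big).
\end{equation}
\end{prp}

\subsection{Adaptive estimation over mixtures of Hill estimators}

Given an integer $m\ge10$ and a level $x\ge1$, define a grid $\cG$ by
\[
\cJ=\{j\in\mathbb N: m^2x\le\ee^{j/m}<\ee^{-3/m}n\},\qquad \kappa_j=\lceil\ee^{j/m}\rceil,\qquad \cG=\{\kappa_j:j\in\cJ\}.
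\]
The dictionary $\cD^{\cB}=\cD^{\cV}$ consists of the weight vectors of the averages
\begin{equation}\label{eq:dict}
\frac1m\sum_{l=1}^m\hg(\kappa_{j_l}),\qquad j_1\le\dots\le j_m\le j_1+m^2,\quad j_l\in\cJ .
\end{equation}
The \emph{reach} of such a vector is $k(w)=\kappa_{j_m}$. Dictionaries are listed by non-decreasing reach.

For a probability measure $\mu$ on $[1,n)$, let
\[
\sigma(\mu)^2=\iint\frac{\mu(\dd k)\,\mu(\dd k')}{k\vee k'} .
\]
If $\mu$ sits on the integers, $\sigma(\mu)$ is the Euclidean norm of the weight vector of $\int\hg(k)\mu(\dd k)$, that is, the relative standard deviation of this mixture under Pareto sampling.

\begin{thm}\label{thm:oracle}
Let $n\ge3$, $0<\delta<1$, $m\ge10$, and
\[
x=\ln\frac{\ln n}{\delta}+3m\ln m,\qquad r=\sqrt{2x}+\sqrt{2\ln(4/\delta)},\qquad \ell=2m^2x .
\]
Assume that $\ell<n$. Let $\tg$ be the crossing estimator of $\cD^{\cB}$ with half-widths $d(w,x)$. For every $\gamma>0$ and every $F\in\mathsf{MDA}(\gamma)$, with probability at least $1-\delta$,
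\[
\left|\frac{\tg}{\gamma}-1\right|\le\ee^{11/m}\,\inf_\mu\left\{\int\ob(n/k)\,\mu(\dd k)+r\,\sigma(\mu)\right\},
\]
where $\mu$ ranges over all probability measures on $[\ell,n)$.
\end{thm}

\begin{rem}
Point masses give the bound $\ee^{11/m}\min_{\ell\le k<n}\{\ob(n/k)+r/\sqrt k\}$. Under the von Mises condition, $\gamma\ob(t)\le\sup_{s\ge t}|\eta(s)|$. Fix $\delta$, let $m$ grow slowly, and let $k_n$ be the pivotal index of \citet{BT15}. The bound is then at most $(2+o(1))\sqrt{2\ln\ln n/k_n}$, while the bound in their main theorem exceeds $20\sqrt{2\ln\ln n/k_n}$. Passing to mixtures closes the remaining gap with the lower bound.
\end{rem}

\subsection{The exact price of adaptivity}

The class $\cH$ has its own dictionary. For $k\in\cG$, consider the weight vector with reach $k(w)=k$ defined by
\[
w_i\propto K^{\cH}_{\beta(k)}(i/k),\qquad \beta(k)=\frac{\ln(k/x)}{2\ln(n/k)} .
\]
The dictionary $\cD^{\cH}$ consists of those of these vectors for which $d(w,x)\le2/m$.

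Let $(\delta_n)$ satisfy $\limsup\delta_n<1$ and $\ln(1/\delta_n)=o(n)$. For large $n$, set
\begin{gather*}
\Lambda_n=\ln\frac{\ln n}{\delta_n},\qquad r_n=\sqrt{2\Lambda_n}+\sqrt{2\ln(1/\delta_n)},\\
m=10\vee\big\lfloor(\ln\ln(n/\Lambda_n))^{1/6}\big\rfloor,\qquad x=\Lambda_n+3m\ln m .
\end{gather*}
Let $\tg^{\cF}$ be the crossing estimator of $\cD^{\cF}$ with half-widths $d(w,x)$. It does not depend on $\gamma$, $\beta$ or $C$.

\begin{thm}\label{thm:exact}
Let $\cF\in\{\cV,\cB,\cH\}$, $C>0$ and $0<\epsilon<1$.
\begin{enumerate}[i)]
\item For every $\beta>0$ and all large enough $n$,
\[
\sup_{F\in\cF(\beta,C)}\PROB\left\{\left|\frac{\tg^{\cF}}{\gamma}-1\right|>(1+\epsilon)\,\psi_n^{\cF}(\beta,C,r_n)\right\}\le\delta_n .
\]
\item Let $(\hg_n)$ be any sequence of estimators and $0<\beta_-<\beta_+<\infty$. Let $\Sigma_n$ be the set of $\beta\in[\beta_-,\beta_+]$ such that
\[
\sup_{F\in\cF(\beta,C)}\PROB\left\{\left|\frac{\hg_n}{\gamma}-1\right|>(1-\epsilon)\,\psi_n^{\cF}(\beta,C,r_n)\right\}\le\delta_n .
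\]
The outer Lebesgue measure of $\Sigma_n$ tends to $0$.
\end{enumerate}
\end{thm}

In particular, the constant cannot be improved on any interval of values of $\beta$, however short. An exceptional set must be allowed in ii), since an estimator tuned to one value of $\beta$ pays no iterated logarithm at that value.

\begin{rem}
For fixed $\delta$, we have $r_n^2\sim2\ln\ln n$, which gives \eqref{eq:headline} for $\cV$ and $\cB$. When $\beta=1$, this is $(6C\ln\ln n/n)^{1/3}$. For $\cH$, the number $6$ becomes $2/\|K_1^{\cH}\|_2^2\approx7.34$.
\end{rem}

\begin{rem}
The proof of i) uses the inequality defining $\cB$ or $\cH$ only at points $t$ that tend to infinity with $n$. So i) remains true if that inequality is only required for $t\ge t_0$. In particular, it applies under \eqref{eq:HW}, with $\cF=\cH$ and $C=\beta A'A^{-1-\beta}$.
\end{rem}

When $\beta$ is known, Hill estimators are slightly suboptimal \citep{Dre01}. When it is unknown, they lose nothing on von Mises classes.

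\begin{cor}\label{cor:hill}
Let $\widehat k_n$ minimise $|\hg(k)-\tg^{\cV}|$ over $k<n$. For $\cF=\cV$, Statement i) of Theorem~\ref{thm:exact} holds with $\hg(\widehat k_n)$ in place of $\tg^{\cV}$.
\end{cor}

At fixed confidence levels, neither the level nor the type of class needs to be specified.

\begin{cor}\label{cor:universal}
There is an estimator $\gamma_n^\circ$, which depends on the sample only, such that for all $\cF\in\{\cV,\cB,\cH\}$ and all $\beta,C,\epsilon>0$,
\[
\lim_{n\to\infty}\ \sup_{F\in\cF(\beta,C)}\PROB\left\{\left|\frac{\gamma_n^\circ}{\gamma}-1\right|>(1+\epsilon)\,\psi_n^{\cF}\big(\beta,C,\sqrt{2\ln\ln n}\big)\right\}=0 .
\]
\end{cor}

These are limit statements, and $m$ grows very slowly. They describe what can be achieved, and are not a calibration for moderate sample sizes.

\subsection{Risks in expectation}

\citet{BT15} also state a lower bound of order $(\ln\ln n/n)^{\beta/(1+2\beta)}$ for the expected error. This rate cannot be attained in expectation, even for two values of $\beta$. Let $P_0$ be the Pareto distribution with tail $1/z$ on $[1,\infty)$. It belongs to all our classes. The \emph{$L_p$ risk} of $\hg_n$ is $(\EXP|\hg_n/\gamma-1|^p)^{1/p}$.

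\begin{thm}\label{thm:moments}
Let $\cF\in\{\cV,\cB,\cH\}$, $p\ge1$ and $0<\alpha\le1/2$. For $\beta,C>0$ with $\beta/(1+2\beta)<\alpha$, let
\[
\psi_n=\psi_n^{\cF}(\beta,C,r),\qquad r^2=2p\Big(\alpha-\frac{\beta}{1+2\beta}\Big)\ln n .
\]
\begin{enumerate}[i)]
\item There is an estimator, depending only on $\cF$, $p$ and $\alpha$, whose maximal $L_p$ risk over $\cF(\beta,C)$ is at most $(1+o(1))\psi_n$ for all such $\beta$ and $C$. Its $L_p$ risk at $P_0$ is at most $n^{-\alpha+o(1)}$.
\item If the $L_p$ risk of an estimator at $P_0$ is at most $n^{-\alpha+o(1)}$, then its maximal $L_p$ risk over $\cF(\beta,C)$ is at least $(1-o(1))\psi_n$ for all such $\beta$ and $C$.
\end{enumerate}
\end{thm}

Adaptation to all $\beta>0$ corresponds to $\alpha=1/2$, that is, to $r^2=p\ln n/(1+2\beta)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:cross}}

The quantity $\min(\gamma_i^-,\gamma_i^+)$ is at most $\gamma_j^-$ if $i\le j$, and at most $\gamma_j^+$ if $i\ge j$. Hence
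\[
\min(\gamma_j^-,\gamma_j^+)\le\tg\le\max(\gamma_j^-,\gamma_j^+).
\]
The intersection $I_1\cap\dots\cap I_j$ equals $[\gamma_j^-,\gamma_j^+]$ if $\gamma_j^-\le\gamma_j^+$, and is empty otherwise. The signed relative errors of the left and right endpoints of $I_i$ are $(e_i-d_i)/(1+d_i)$ and $(e_i+d_i)/(1-d_i)$. In case a), use $\tg\in I_j$. In case b), there are $i,i'\le j$ such that
\[
\frac{e_{i'}+d_{i'}}{1-d_{i'}}\le\frac{\tg}{\gamma}-1\le\frac{e_i-d_i}{1+d_i},
\]
and the bound follows. \qed

\subsection{Proof of Proposition \ref{prp:conc}}

Let $k'=(1+2/m)k<n$. The variable $\ee^{-Y_{(k+1)}}$ is the $(k+1)$th smallest of $n$ independent uniform variables. It exceeds $k'/n$ only if a binomial variable with mean $k'$ is at most $k$. By Chernoff's bound, this has probability at most $\exp(-(k'-k)^2/(2k'))\le\exp(-k/m^2)\le\ee^{-x}$.

Given $Y_{(k+1)}=y$, the variable $R_k$ is distributed as the average of $k$ independent copies of $D=\varphi(y+E)-\varphi(y)$, where $E$ is standard exponential. We have $\EXP D=b(\ee^y)$, and \eqref{eq:identity} gives $|D-\EXP D|\le\ob(\ee^y)(1+E)$. As $\EXP(1+E)^q\le\ee\,q!$, Bernstein's inequality applies with $v=2\ee\,\ob(\ee^y)^2$ and $c=\ob(\ee^y)$. With conditional probability at least $1-2\ee^{-x}$,
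\[
|R_k|\le\ob(\ee^y)\Big(1+\frac{2\sqrt\ee}{m}+\frac1{m^2}\Big)\le\ee^{4/m}\,\ob(\ee^y).
\]
Since $\ob$ is non-increasing, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:oracle}}\label{sec:proof-oracle}

Let $w\in\cD^{\cB}$ be an average of Hill estimators with indices $k_1\le\dots\le k_m$. The sequence $(w_i)$ is non-increasing, and constant for $i\le k_1$, where $k_1\ge m^2x$. So $\|w\|_\infty\le\|w\|_2/(m\sqrt x)$ and $\|w\|_2\le1/(m\sqrt x)$. It follows that
\begin{equation}\label{eq:width}
d(w,z)\le(1+1/m)\|w\|_2\sqrt{2z}\le2/m\qquad\text{for }0<z\le x .
\end{equation}
The next lemma shows that the dictionary is almost as good as the set of all mixtures.

\begin{lem}\label{lem:approx}
Let $m\ge10$, $x\ge1$, $r>0$, and let $B:(0,n)\to[0,\infty)$ be non-decreasing. For $w\in\cD^{\cB}$ with indices $k_1\le\dots\le k_m$, set
\[
A(w)=\max\Big\{B(\ee^{2/m}k_m),\ \frac1m\sum_{l=1}^mB(\ee^{2/m}k_l)+r\|w\|_2\Big\}.
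\]
For every probability measure $\mu$ on $[2m^2x,n)$, we have $\min_wA(w)\le\ee^{4/m}\big(\int B\,\dd\mu+r\sigma(\mu)\big)$.
\end{lem}

\begin{proof}
Let $a=\int B\,\dd\mu+r\sigma(\mu)$, which we may assume finite. As $\int B\,\dd\mu<a$, the set $\{B\le a\}$ has mass $\pi>0$. Let $\nu$ be $\mu$ conditioned on this set. Then $\pi\int B\,\dd\nu\le\int B\,\dd\mu-(1-\pi)a$ and $\pi\sigma(\nu)\le\sigma(\mu)$, so that
\[
\int B\,\dd\nu+r\sigma(\nu)\le a .
\]

For $1\le l\le m$, let $q_l$ be the quantile of order $l/(m+1)$ of $\nu$. Then $B(q_m)\le a$. The function $B$ is non-decreasing, and $1/(k\vee k')$ is non-increasing in each variable. Comparing sums with integrals of the quantile function gives
\[
\frac1m\sum_lB(q_l)\le\frac{m+1}{m}\int B\,\dd\nu,\qquad
s^2:=\frac1{m^2}\sum_{l,l'}\frac1{q_l\vee q_{l'}}\le\Big(\frac{m+1}m\Big)^2\sigma(\nu)^2 .
\]

Next, let $q_l'=q_l\wedge\ee^mq_1$. Replacing $(q_l)$ by $(q'_l)$ increases $s^2$ by at most $\ee^{-m}/q_1\le\ee^{-m}m^2s^2\le s^2/m$.

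Finally, let $j_l=\lfloor m\ln q_l'\rfloor-3$ and $k_l=\kappa_{j_l}$. Then $j_m\le j_1+m^2$ and
\[
m^2x\le\ee^{-4/m}q'_l\le\ee^{j_l/m}\le\ee^{-3/m}q_l'<\ee^{-3/m}n .
\]
So these indices define some $w\in\cD^{\cB}$. Since $\ee^{j_l/m}\ge m$, we have $k_l\le\ee^{(j_l+1)/m}$, and therefore $\ee^{2/m}k_l\le q_l$. Moreover, $\|w\|_2^2\le\ee^{4/m}(1+1/m)s^2\le\ee^{7/m}\sigma(\nu)^2$. Hence $A(w)\le\ee^{4/m}a$.
\end{proof}

The following two events are used in all the proofs below:
\[
\Omega_1=\{\text{\eqref{eq:conc} holds for all }k\in\cG\},\qquad
\Omega_2=\{|S(w)|\le d(w,x)\text{ for all }w\in\cD^{\cB}\cup\cD^{\cH}\}.
\]
We have $|\cJ|\le m\ln n$, and the two dictionaries together have at most
\begin{equation}\label{eq:card}
|\cJ|\big((m^2+1)^{m-1}+1\big)\le m^{2m}\ln n
\end{equation}
elements. With $x$ as in the theorem, Proposition~\ref{prp:conc} and \eqref{eq:subgamma} show that $\Omega_1\cap\Omega_2$ fails with probability at most $5m^{-m}\delta\le\delta/4$.

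Take $B(k)=\ob(n/k)$ in Lemma~\ref{lem:approx}, and let $w^*$ minimise $A$. This vector is not random, so the event
\[
\Omega_3=\{|S(w^*)|\le d(w^*,\ln(4/\delta))\}
\]
fails with probability at most $\delta/2$. On $\Omega_1\cap\Omega_2\cap\Omega_3$, by \eqref{eq:width},
\[
|S(w^*)+R(w^*)|+d(w^*,x)\le|R(w^*)|+(1+1/m)\,r\|w^*\|_2\le\ee^{4/m}A(w^*).
\]
On the same event, every $w\in\cD^{\cB}$ with $k(w)\le k(w^*)$ satisfies
\[
|S(w)+R(w)|-d(w,x)\le|R(w)|\le\ee^{4/m}B\big(\ee^{2/m}k(w^*)\big)\le\ee^{4/m}A(w^*).
\]
Apply Lemma~\ref{lem:cross} at the position of $w^*$, with $\overline d=2/m$. As $(1-2/m)^{-1}\le\ee^{3/m}$, both cases give $|\tg/\gamma-1|\le\ee^{7/m}A(w^*)$. Lemma~\ref{lem:approx} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:exact}, Statement i)}\label{sec:proof-exact}

Since $\cV\subset\cB$ and the two classes have the same kernel, upper bounds need only be proved for $\cB$ and $\cH$.

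We start with a crude bound. For every $w$ in either dictionary, the sequence $(iw_i)$, extended by zero at both ends, has total variation at most $4$. Indeed, the total variation equals $2$ for a Hill estimator, which settles the case of $\cD^{\cB}$. For $w\in\cD^{\cH}$, the sequence is unimodal. Moreover $K^{\cH}_\beta(s')\ge K^{\cH}_\beta(s)/2$ for $s'\le s$, so $iw_i\le2\sum_{l\le i}w_l\le2$. Summation by parts gives, for any constant $c$,
\begin{equation}\label{eq:abel}
R(w)=\sum_i\big(iw_i-(i-1)w_{i-1}\big)\big(\varphi(Y_{(i)})-c\big).
\end{equation}
Hence, for $F\in\cH(\beta,C)$, and a fortiori for $F\in\cB(\beta,C)$,
\begin{equation}\label{eq:crude}
|R(w)|\le\frac{4C}{\beta}\quad\text{always},\qquad
|R(w)|\le\frac{4C}\beta\Big(\frac{2k(w)}n\Big)^\beta\quad\text{on }\Omega_1 .
\end{equation}

From now on, all $o$ and $O$ terms are deterministic and uniform over $F\in\cF(\beta,C)$.

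\begin{lem}\label{lem:pivot}
Let $\cF\in\{\cB,\cH\}$ and $\beta,C>0$. Let $x\ge1$, $m$ and $r$ depend on $n$ in such a way that $N=n/x\to\infty$, $m\to\infty$, $m=O(\ln\ln N)$ and $r^2\asymp x$. Let $\psi$ and $h$ solve \eqref{eq:balance}. For large $n$, there is a non-random $w^*\in\cD^{\cF}$ with $k(w^*)=O(nh)$ and $\|w^*\|_\infty\sqrt x=o(\|w^*\|_2)$ such that, for all $F\in\cF(\beta,C)$, on $\Omega_1$,
\[
|R(w^*)|+r\|w^*\|_2\le(1+o(1))\psi,\qquad
\max_{w\in\cD^{\cF}:\ k(w)\le k(w^*)}|R(w)|\le(1+o(1))\psi .
\]
\end{lem}

\begin{proof}
Note that $h\asymp N^{-1/(1+2\beta)}$ and $nh/x\asymp\psi^{-2}\asymp N^{2\beta/(1+2\beta)}$. In particular, $\ell=2m^2x=o(nh)$.

\emph{Case $\cF=\cB$.} Apply Lemma~\ref{lem:approx} with $B(k)=C(k/n)^\beta/(1+\beta)$, which dominates $\ob(n/k)$. Let $\mu$ be the law of $\ell\vee(nhW)$, where $W$ has density $(1+\beta)s^\beta$ on $(0,1)$. Then
\[
\int B\,\dd\mu\le\frac{\psi}{1+2\beta}+B(\ell),\qquad \sigma(\mu)^2\le\frac{2(1+\beta)}{(1+2\beta)\,nh} .
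\]
By \eqref{eq:balance}, $r\sigma(\mu)\le2\beta\psi/(1+2\beta)$, and $B(\ell)=o(\psi)$. So the minimiser $w^*$ of $A$ satisfies $A(w^*)\le(1+o(1))\psi$. This forces $k(w^*)=O(nh)$. The other claims follow as in Section~\ref{sec:proof-oracle}.

\emph{Case $\cF=\cH$.} Write $K=K_\beta^{\cH}$. Consider any sequence of grid points $k\asymp nh$, and the corresponding vectors $w$. Then $\beta(k)\to\beta$. By Lemma~\ref{lem:kernel}, $K^{\cH}_{\beta(k)}\to K$ uniformly, and the derivative of $g_k(s)=sK^{\cH}_{\beta(k)}(s)$ converges boundedly and almost everywhere to $(sK(s))'$. Therefore
\[
iw_i=\frac{g_k(i/k)}{\|K\|_1+o(1)},\qquad \|w\|_2\sim\frac{\|K\|_2}{\|K\|_1\sqrt k},\qquad\|w\|_\infty=O(1/k),
\]
where the first $o(1)$ does not depend on $i$. In particular, $d(w,x)=O(\psi)$, so $w\in\cD^{\cH}$ for large $n$.

The ratios of consecutive grid points tend to $1$, and the smallest grid point is $o(k)$. Rounding $i$ up to the grid, we get on $\Omega_1$ that $\ee^{-Y_{(i)}}\le(k/n)(i/k+o(1))$, uniformly in $i\le k$. As $w_k=0$, \eqref{eq:abel} and \eqref{eq:dual} give
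\begin{align*}
|R(w)|&\le\frac{C(k/n)^\beta}{\|K\|_1+o(1)}\sum_{i=1}^k\Big|g_k\Big(\frac ik\Big)-g_k\Big(\frac{i-1}k\Big)\Big|\,\frac{(i/k+o(1))^\beta}{\beta}\\
&\le C(k/n)^\beta\Big(1-\frac{\|K\|_2^2}{\|K\|_1}+o(1)\Big).
\end{align*}
Let $w^*$ correspond to a grid point $k\sim nh$. By \eqref{eq:balance}, $r\|w^*\|_2\sim\psi\|K\|_2^2/\|K\|_1$, which gives the first inequality. For the second, \eqref{eq:crude} provides a constant $c_0>0$ such that $|R(w)|\le\psi$ on $\Omega_1$ whenever $k(w)\le c_0nh$. The last display covers the range $c_0nh<k(w)\le k(w^*)$.
\end{proof}

In the setting of the theorem, $x\sim\Lambda_n$ and $\sqrt{2x}+\sqrt{2\ln(4/\delta_n)}\sim r_n$. Apply Lemma~\ref{lem:pivot} with $r=r_n$, and define $\Omega_3$ with the resulting $w^*$ and $\delta=\delta_n$. The event $\Omega=\Omega_1\cap\Omega_2\cap\Omega_3$ has probability at least $1-3\delta_n/4$. On $\Omega$,
\begin{equation}\label{eq:star}
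|S(w^*)+R(w^*)|+d(w^*,x)\le|R(w^*)|+(1+o(1))r_n\|w^*\|_2\le(1+o(1))\psi .
\end{equation}
Every $w$ listed up to $w^*$ satisfies $|S(w)+R(w)|-d(w,x)\le|R(w)|\le(1+o(1))\psi$ on $\Omega$. By Lemma~\ref{lem:cross}, $|\tg^{\cF}/\gamma-1|\le(1+o(1))\psi$ on $\Omega$. \qed

\subsection{Proof of Corollary \ref{cor:hill}}

We keep the notation of Section~\ref{sec:proof-exact}, and write $\tg=\tg^{\cV}$. Let $k_0\sim nh$ be a grid point. With probability at least $1-\delta_n$, the event $\Omega$ holds, $\max_iE_i\le\ln(8n/\delta_n)$, and $|S_{k_0}|$ obeys the bound \eqref{eq:subgamma} with $z=\ln(16/\delta_n)$. We work on this event and record two facts.

First, $\sqrt{2\ln(16/\delta_n)}\le(1/2+o(1))r_n$ and $\|K_\beta^{\cV}\|_2\le\sqrt2\beta/(1+\beta)$. So, for large $n$,
\[
\Big|\frac{\hg(k_0)}\gamma-1\Big|\le\Big(\frac1{1+\beta}+\frac{\|K_\beta^{\cV}\|_2}2+o(1)\Big)\psi\le\psi .
\]

Second, the Hill plot has small steps. In $\cV(\beta,C)$, we have $i\ln(X_{(i)}/X_{(i+1)})\le\gamma(1+C)E_i$. Also, $\ln(8n/\delta_n)=O(x\ln N)$ and $nh\asymp x/\psi^2$. Thus, for $k\ge k_-=\ee^{-2m}nh$,
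\begin{equation}\label{eq:steps}
|\hg(k+1)-\hg(k)|\le\frac{\gamma(1+C)\ln(8n/\delta_n)}{k_-}=O(\gamma\,\ee^{2m}\psi^2\ln N)=o(\gamma\psi).
\end{equation}

Let $D=\min_k|\hg(k)-\tg|$, so that $|\hg(\widehat k_n)-\gamma|\le|\tg-\gamma|+D$. If $|\tg-\gamma|\le\epsilon\gamma\psi/2$, or if $\tg$ lies between $\gamma$ and $\hg(k_0)$, the inequality $D\le|\hg(k_0)-\tg|$ shows that this is at most $(1+\epsilon)\gamma\psi$. In the remaining cases we prove that $D=o(\gamma\psi)$, which is enough.

If all the intervals have a common point, then $\tg$ lies in the interval of the Hill estimator at the largest grid point. This point is equivalent to $n$, so $D=O(\gamma N^{-1/2})=o(\gamma\psi)$.

Otherwise, suppose that $\tg$ exceeds both $\gamma(1+\epsilon\psi/2)$ and $\hg(k_0)$. By Lemma~\ref{lem:cross}~b), some $w\in\cD^{\cB}$ satisfies $\hg[w]\ge(1+d(w,x))\tg$. As $S(w)\le d(w,x)$, this forces $R(w)\ge\epsilon\psi/2$. By \eqref{eq:crude}, $k(w)$ is at least a constant multiple of $nh$. By \eqref{eq:dict}, all the indices of $w$ then exceed $k_-$ for large $n$. One of them, say $k$, satisfies $\hg(k)\ge\hg[w]\ge\tg$. So the Hill plot crosses the level $\tg$ between $k_0$ and $k$, and \eqref{eq:steps} gives $D=o(\gamma\psi)$.

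Finally, suppose that $\tg$ is below both $\gamma(1-\epsilon\psi/2)$ and $\hg(k_0)$. Then some $w$ satisfies $\hg[w]\le(1-d(w,x))\tg$, hence $R(w)\le-\epsilon\psi/4$, and the same argument applies. \qed

\subsection{Proof of Corollary \ref{cor:universal}}

Take $\delta_n=1/\ln\ln n$, so that $r_n\sim\sqrt{2\ln\ln n}$ and $m^5=o(x)$. Consider the disjoint union of $\cD^{\cB}$ and $\cD^{\cH}$, with half-widths $d(w,x)$. For $\cF\in\{\cB,\cH\}$, order it by the key that equals $k(w)$ on $\cD^{\cF}$ and $mk(w)$ on the other dictionary. Let $T_{\cF}$ be the resulting crossing estimator.

Let $\check k$ be the smallest $k$ such that the intervals of the vectors with reach at most $k$ have no common point, and $\check k=n$ if there is no such $k$. Let $T_0$ be the Hill estimator at the smallest grid point not below $\check k/m^3$. Define $\gamma_n^\circ$ as the median of $T_{\cB}$, $T_{\cH}$ and $T_0$.

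Let $F\in\cF(\beta,C)$, let $\cF'$ be the other type of class, and take $\psi,h,w^*,\Omega$ as in Section~\ref{sec:proof-exact}. It suffices to show that, with probability tending to one, two of the three estimators have relative error at most $(1+o(1))\psi$. We work on $\Omega$.

In the order defining $T_{\cF}$, the vectors of $\cD^{\cF'}$ listed before $w^*$ have reach $O(nh/m)$. They satisfy $|R(w)|=o(\psi)$ by \eqref{eq:crude}. So the argument of Section~\ref{sec:proof-exact} applies to $T_{\cF}$. The second estimator depends on $\check k$.
\begin{itemize}
\item Suppose that $\check k>m^2nh$. In the order defining $T_{\cF'}$, all vectors up to $w^*$ have reach $O(mnh)$, which is less than $\check k$. Lemma~\ref{lem:cross}~a) and \eqref{eq:star} give the bound for $T_{\cF'}$.
\item Suppose that $\check k<nh/m^2$. In the same order, the vectors with key at most $m\check k$ have intervals with no common point, and have reach at most $nh/m$. By Lemma~\ref{lem:cross}~b) and \eqref{eq:crude}, the relative error of $T_{\cF'}$ is $o(\psi)$.
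\item Otherwise, the index $k$ of $T_0$ lies in $[nh/m^5,2nh/m]$, and $|R_k|=o(\psi)$. Doob's inequality for the reversed martingale $(S_k)$ gives
\[
\EXP\max_{k\ge nh/m^5}S_k^2\le\frac{4m^5}{nh}=O(m^5\psi^2/x)=o(\psi^2).
\]
Outside an event of vanishing probability, the relative error of $T_0$ is $o(\psi)$. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{thm:moments}, Statement i)}

Build $\cD^{\cF}$ with $x=3p\ln n$ and $m=10\vee\lfloor(\ln\ln n)^{1/6}\rfloor$. Let $\tg$ be its crossing estimator with half-widths
\[
d_w=d(w,z_w),\qquad z_w=p\ln_+(n^\alpha\|w\|_2)+\ln(m^{2m}\ln n).
\]
For large $n$, we have $z_w\le x$, so $d_w\le2/m$. Let $w^*$ be given by Lemma~\ref{lem:pivot}, with $r$ as in the theorem. By Lemma~\ref{lem:cross},
\[
(1-2/m)|\tg/\gamma-1|\le T+|S(w^*)|+\max_w\big(|S(w)|-d_w\big)_+,
\]
where $T$ is the larger of $|R(w^*)|+d_{w^*}$ and $\max_{k(w)\le k(w^*)}|R(w)|$. We bound the $L_p$ norms of the three terms.

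Lemma~\ref{lem:pivot} gives $\|w^*\|_2\le(1+o(1))\psi_n/r=n^{-\beta/(1+2\beta)+o(1)}$. Hence $2z_{w^*}\le(1+o(1))r^2$, and $T\le(1+o(1))\psi_n$ on $\Omega_1$. By \eqref{eq:crude}, $T$ is always bounded by $4C/\beta+1$. As $\PROB(\Omega_1^c)\le3mn^{-3p}\ln n$, the $L_p$ norm of $T$ is at most $(1+o(1))\psi_n$.

By \eqref{eq:subgamma}, the $L_p$ norm of $S(w^*)$ is $O(\|w^*\|_2)=o(\psi_n)$.

Finally, $d(w,z_w+z)\le d_w+\|w\|_2(\sqrt{2z}+z)$ for $z>0$. Integrating \eqref{eq:subgamma} gives, for a constant $c_p$,
\[
\EXP\big(|S(w)|-d_w\big)_+^p\le c_p\|w\|_2^p\,\ee^{-z_w}\le\frac{c_p\,n^{-\alpha p}}{m^{2m}\ln n}.
\]
By \eqref{eq:card}, the third term has $L_p$ norm $O(n^{-\alpha})=o(\psi_n)$.

This proves the bound over $\cF(\beta,C)$. The bound at $P_0$ follows by letting $\beta/(1+2\beta)$ approach $\alpha$. \qed

\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

The strictly concave function $s(1-s^\beta)$ attains its maximum $\lambda_0$ where $s^\beta=1/(1+\beta)$. For $0<\lambda\le\lambda_0$, let $v$ be the larger root of $v(1-v^\beta)=\lambda$, and let $u$ be the root of $u(1+u^\beta)=\lambda$. Then $u<\lambda<v$. Set
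\[
G(\lambda)=\beta\ln(v/u)-(1+\beta)(u^\beta+v^\beta).
\]
Differentiation gives $G'(\lambda)=\beta(1/v-1/u)<0$, and $G(0+)=+\infty$. At $\lambda_0$, we have $v/u=(1+u^\beta)(1+1/\beta)$, so
\[
G(\lambda_0)=\big[\beta\ln(1+u^\beta)-(1+\beta)u^\beta\big]+\big[\beta\ln(1+1/\beta)-1\big]<0 .
\]
Thus $G$ has a unique zero. This zero is continuous in $\beta$, because $G$ is jointly continuous and strictly decreasing in $\lambda$.

Let $\Phi(s)=\int_0^s(K(z)-1)\,\dd z/z$. On $[0,u]$, $\Phi(s)=s^\beta/\beta$. Next,
\[
\Phi(v)-\Phi(u)=\frac\lambda u-\frac\lambda v-\ln\frac vu=u^\beta+v^\beta-\ln\frac vu=-\frac{u^\beta+v^\beta}\beta .
\]
So $\Phi(s)=-s^\beta/\beta$ on $[v,1]$. For $s\ge1$, $|\Phi(s)|=1/\beta+\ln s\le s^\beta/\beta$.

On $[u,v]$, the derivative of $\Phi(s)-s^\beta/\beta$ is $(\lambda-s(1+s^\beta))/s^2\le0$, so $\Phi(s)\le s^\beta/\beta$. The derivative of $\Phi(s)+s^\beta/\beta$ is $(\lambda-s(1-s^\beta))/s^2$, which is first positive and then negative. This last function is non-negative at $u$ and at $v$, hence on $[u,v]$. This proves the inequality in \eqref{eq:dual}.

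The function $g(s)=sK(s)$ increases on $[0,u]$, is constant on $[u,v]$, decreases on $[v,1]$, and vanishes at $0$ and $1$. Therefore
\[
\int_0^1\frac{s^\beta}\beta|g'(s)|\,\dd s=\int_0^1\Phi g'=-\int_0^1g\Phi'=\int_0^1K(1-K),
\]
which is the identity in \eqref{eq:dual}. \qed

\section{Lower bounds on adaptive estimation error}\label{app:lower}

Fix $\cF$ and $C$. Given $\beta$ and $0<a<C$, let $K=K^{\cF}_\beta$, $h=(a/C)^{1/\beta}$ and $\Delta^2=nha^2\|K\|_2^2$. For $0\le\tau\le1$, let $P_\tau$ be the distribution with tail quantile function
\[
U_\tau(t)=\exp\int_1^t\Big(1+\tau aK\Big(\frac1{hs}\Big)\Big)\frac{\dd s}s .
\]
For $\tau=0$, this is the Pareto distribution $P_0$. The distribution $P_1$ has index $1+a$ and von Mises function $\eta(s)=a(K(1/(hs))-1)$. If $\cF$ is $\cV$ or $\cB$, then $|\eta(s)|\le a(hs)^{-\beta}=Cs^{-\beta}$. If $\cF=\cH$, then \eqref{eq:dual} gives
\[
|\varphi(\infty)-\varphi(\ln t)|=\frac a{1+a}\left|\int_0^{1/(ht)}\frac{K(z)-1}z\,\dd z\right|\le\frac{Ct^{-\beta}}\beta .
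\]
In all cases, $P_1\in\cF(\beta,C)$. We write $\PROB_\tau=P_\tau^{\otimes n}$.

\begin{lem}\label{lem:change}
Let $\beta,a,\tau,\tau'$ depend on $n$, with $\beta$ in a compact subset of $(0,\infty)$, $a\to0$ and $\Delta\to\infty$. Suppose that events $A_n$ satisfy, for some fixed $c>0$,
\[
\PROB_{\tau'}(A_n)\le\exp\big(-(\tau-\tau')^2\Delta^2/2-c\Delta^2\big).
\]
Then $\PROB_\tau(A_n)\to0$.
\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $\beta,\tau,\tau'$ converge. All the $P_\tau$ coincide on $[1,1/h]$, and give mass $h$ to $(1/h,\infty)$. Given $X>1/h$, the variable $Z=\ln(hX)$ has a hazard rate $q_\tau$ and a cumulative hazard $Q_\tau$ that satisfy
\[
q_\tau(z)=\frac1{1+\tau aK(\ee^{-Q_\tau(z)})} .
\]
As $0\le K\le2$, we have $1/(1+2a)\le q_\tau\le1$. So $Q_\tau(z)\to z$. The kernel is jointly continuous in $\beta$ and $s$, hence, for each $z$,
\[
\big(q_\tau(z)-q_{\tau'}(z)\big)/a=(\tau'-\tau)K(\ee^{-z})+o(1).
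\]

The log-likelihood ratio $\ln(\dd P_\tau/\dd P_{\tau'})$ vanishes if $X\le1/h$. Otherwise it equals $\ln(q_\tau/q_{\tau'})(Z)-\int_0^Z(q_\tau-q_{\tau'})$, whose absolute value is at most $2a(1+Z)$. Under $P_\tau$, its second moment is therefore $O(ha^2)$. By dominated convergence, its mean is
\[
h\int_0^\infty\ee^{-Q_\tau}\Big(q_\tau\ln\frac{q_\tau}{q_{\tau'}}-q_\tau+q_{\tau'}\Big)\dd z=ha^2\Big(\frac{(\tau-\tau')^2}2\|K\|_2^2+o(1)\Big).
\]
Thus, under $\PROB_\tau$, the variable $L=\ln(\dd\PROB_\tau/\dd\PROB_{\tau'})$ has mean $((\tau-\tau')^2/2+o(1))\Delta^2$ and variance $O(\Delta^2)$. With $l=((\tau-\tau')^2+c)\Delta^2/2$, Chebyshev's inequality gives
\[
\PROB_\tau(A_n)\le\PROB_\tau\{L>l\}+\ee^l\,\PROB_{\tau'}(A_n)\longrightarrow0 .\qedhere
\]
\end{proof}

Both lower bounds use the same alternatives. Given $0<\epsilon<1$ and $r$, write $\psi(\beta)=\psi_n^{\cF}(\beta,C,r)$ and $\theta=1-\epsilon/2$, and choose $a=\theta\psi(\beta)$. By \eqref{eq:balance},
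\begin{equation}\label{eq:Delta}
\Delta=\theta^{1+1/(2\beta)}r\le\theta r .
\end{equation}
As soon as $\psi(\beta)$ is small enough,
\begin{equation}\label{eq:Abeta}
A_\beta:=\Big\{\Big|\frac{\hg_n}{1+a}-1\Big|\le(1-\epsilon)\psi(\beta)\Big\}\subset\Big\{\frac\epsilon3\psi(\beta)\le\hg_n-1\le2\psi(\beta)\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}, Statement ii)]
Let $r=r_n$, $y=\ln(1/\delta_n)$ and $N=n/\Lambda_n$, so that $N\to\infty$. Distinguishing the cases $y\le\sqrt n$ and $y>\sqrt n$ shows that $\ln\ln N+y\sim\Lambda_n$. Uniformly on $[\beta_-,\beta_+]$, we have $\psi(\beta)\asymp N^{-\beta/(1+2\beta)}$. So there is a constant $D$ such that, on this interval,
\[
\beta'\ge\beta+D/\ln N\quad\Longrightarrow\quad2\psi(\beta')<\epsilon\psi(\beta)/3 .
\]
Let $M=\lceil(\ln N)^\theta\rceil$. We claim that, for large $n$, the set $\Sigma_n$ does not contain points $\beta_1<\dots<\beta_{M+1}$ with all gaps at least $D/\ln N$. Its outer measure is then at most $2DM/\ln N$, which tends to $0$.

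Suppose that such points exist along a subsequence. By \eqref{eq:Abeta}, the events $A_{\beta_1},\dots,A_{\beta_M}$ are disjoint and contained in $\{|\hg_n-1|>\psi(\beta_{M+1})\}$. This last event has $\PROB_0$-probability at most $\delta_n$, because $\beta_{M+1}\in\Sigma_n$ and $P_0\in\cF(\beta_{M+1},C)$. So one of these events, say $A=A_{\beta_i}$, has $\PROB_0$-probability at most $\delta_n/M$. Consider the family $(P_\tau)$ attached to $\beta_i$. As $\beta_i\in\Sigma_n$, we obtain
\[
\PROB_0(A)\le\exp\big(-(\theta+o(1))\Lambda_n\big),\qquad\PROB_1(A^c)\le\ee^{-y}.
\]
By \eqref{eq:Delta}, $\Delta^2\asymp\Lambda_n\to\infty$. Passing to a further subsequence, assume that $y/\Lambda_n\to\omega\in[0,1]$.

If $\omega=0$, then $\Delta^2/2\le(\theta^2+o(1))\Lambda_n$. Since $\theta^2<\theta$, Lemma~\ref{lem:change} gives $\PROB_1(A)\to0$. This contradicts $\PROB_1(A)\ge1-\delta_n$.

If $\omega>0$, take $\tau=\sqrt{2\Lambda_n}/r_n$, so that $1-\tau=\sqrt{2y}/r_n$. By \eqref{eq:Delta},
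\[
\tau^2\Delta^2/2\le\theta^2\Lambda_n,\qquad(1-\tau)^2\Delta^2/2\le\theta^2y .
\]
Lemma~\ref{lem:change} with $\tau'=0$ gives $\PROB_\tau(A)\to0$. As $y\asymp\Delta^2$, the same lemma with $\tau'=1$ gives $\PROB_\tau(A^c)\to0$. This is again a contradiction, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}, Statement ii)]
Take $r$ as in the theorem. By \eqref{eq:Abeta} and Markov's inequality,
\[
\PROB_0(A_\beta)\le(\epsilon\psi_n/3)^{-p}\,n^{-\alpha p+o(1)}=\exp\big(-(1+o(1))r^2/2\big).
\]
By \eqref{eq:Delta} and Lemma~\ref{lem:change}, $\PROB_1(A_\beta)\to0$. So the $L_p$ risk at $P_1\in\cF(\beta,C)$ is at least $(1-\epsilon-o(1))\psi_n$. As $\epsilon$ is arbitrary, the statement follows.
\end{proof}

\end{document}
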